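# A short proof of constant-time dynamic vertex cover, with update time O(1/ε)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Kulkarni proved that a (2+ε)-approximate minimum vertex cover of a fully dynamic graph can be maintained deterministically in O(1/ε²) amortized update time. We give a short, self-contained proof that also improves the bound to O(1/ε). Our algorithm never overloads a vertex, and a one-line potential function suffices for its analysis. The same proof handles vertex costs, with no dependence on the costs in the update time.

## 1. Introduction

A simple graph on $n$ vertices starts with no edges and undergoes edge insertions and deletions. An algorithm has amortized update time $O(\alpha)$ if it handles any $t$ updates in total time $O(t\alpha)$. We use the word RAM with $O(\log n)$-bit words.

**Previous results.** Bhattacharya, Henzinger and Italiano [BHI15] maintain a $(2+\varepsilon)$-approximate vertex cover deterministically in $O(\varepsilon^{-2}\log n)$ amortized time. Constant time with a larger constant approximation ratio was obtained in [BCH17, GKKP17]. Bhattacharya and Kulkarni [BK19, Theorem 1.1] achieved ratio $2+\varepsilon$ in time $O(\varepsilon^{-2})$. To my knowledge, theirs is still the best deterministic bound and the most direct proof.

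The later set cover algorithms of [BHNW21, BSZ25] combine local repair rules with global rebuilding. For vertex cover with costs in $[1,M]$ they give time $O(\varepsilon^{-3}+\varepsilon^{-2}\log M)$. Ratio exactly 2 is known in constant expected amortized time against an oblivious adversary [Sol16], and deterministically in $n^{1/2+o(1)}$ amortized time [CKS26].

**Theorem 1.** *For every $0<\varepsilon<1$, a deterministic algorithm maintains a $(2+\varepsilon)$-approximate minimum vertex cover and a $(2+\varepsilon)$-approximate maximum fractional matching in $O(1/\varepsilon)$ amortized update time.*

This implies the theorem of [BK19] and improves it by a factor of $1/\varepsilon$.

**What is simpler.** In [BK19] a vertex can be underloaded or overloaded, and overload must be accounted for at every level through which the vertex may rise. That proof uses a potential for each vertex and level, two types of potential, three lemmas proved by case analysis, and an argument following potential along an ordering of the types.

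We change the algorithm so that overload never occurs. We make room for weight before adding it, and a vertex rises only when it is exactly full. Only unused capacity then needs accounting, and rises do not change the potential. The core of the proof is Lemma 3.

**Ideas taken from earlier work.** Vertex levels with a fractional matching as certificate come from [BHI15]. Letting an edge weight differ by a bounded factor from the value its level prescribes, and adjusting edges one at a time, appears in [BHN17]. From [BK19] we take the idea of pricing unused capacity exponentially in the level, and the insight that disturbances travel downward. The push and rise steps are in the spirit of push–relabel [GT88]. Emptying the graph at the end of the analysis is a standard device; see, for example, [Sol16]. No result of these papers is used in the proof.

## 2. The algorithm

Let $\delta=\varepsilon/3$. Each vertex $v$ has an integer *level* $\ell(v)\ge 0$, initially 0. The level of an edge is $\ell(uv)=\max\{\ell(u),\ell(v)\}$. Each edge has a *weight* $w(e)\ge0$, and the *load* of $v$ is $W(v)=\sum_{e\ni v}w(e)$.

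- A vertex $v$ is **full** if $W(v)=1$.
- An edge $e$ is **light** if $w(e)<2^{-\ell(e)}$.
- An edge $f$ is **heavy at** its endpoint $u$ if $w(f)>2^{-\ell(u)}$. We then call $(u,f)$ a *heavy pair*.

A light edge is heavy at neither endpoint.

```
UPDATE
    to insert e:  add e with w(e) = 0, and call FIX(e)
    to delete e:  remove e
    then, while some v has ℓ(v) > 0 and W(v) < 1 − δ:
        ℓ(v) ← ℓ(v) − 1                                          [fall]
        list the light edges at v, and call FIX on each

FIX(e)
    while e is light:
        if an endpoint u of e is full and no edge is heavy at u:
            ℓ(u) ← ℓ(u) + 1                                      [rise]
        else:                                                    [push]
            at each full endpoint u of e, choose an edge heavy at u
            increase w(e) and decrease the weights of the chosen
            edges, all at the same rate, until
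              (i)   e is no longer light, or
              (ii)  a non-full endpoint of e becomes full, or
              (iii) the edge chosen at some u is no longer heavy at u
```

A push is a single arithmetic step, whose amount is the least of at most three positive numbers. Since the graph is simple, an edge chosen at one endpoint of $e$ does not meet the other endpoint. Hence a full endpoint of $e$ stays full throughout FIX($e$).

The output is the weight vector $w$ and the set
$$C=\{v: W(v)\ge 1-\delta\}.$$

## 3. Proof of Theorem 1

### 3.1 Invariants and approximation

**Lemma 2.**

- **(A)** *At all times, $W(u)\le1$ for every vertex $u$, and $w(f)\le 2\cdot2^{-\ell(u)}$ for every edge $f$ at $u$.*
- **(B)** *An edge can become heavy at $u$ only through a rise of $u$.*
- **(C)** *No step of FIX turns a non-light edge into a light one.*

*Proof.* Only pushes increase weights. A push keeps loads at most 1 by rule (ii). By rule (i) it raises $w(e)$ to at most $2^{-\ell(e)}$, which is at most $2^{-\ell(u)}$ for both endpoints $u$. So a push preserves (A) and creates no heavy pair. The same is clearly true of a fall, a deletion, and the addition of an edge of weight 0. When $u$ rises from level $j$, all its edges have weight at most $2^{-j}=2\cdot2^{-(j+1)}$. This proves (A) and (B).

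For (C), a rise can only lower the threshold for being light. An edge $f$ chosen at $u$ in a push keeps weight at least $2^{-\ell(u)}\ge2^{-\ell(f)}$. ∎

A vertex rising from level $j$ is full and has fewer than $n$ edges, each of weight at most $2^{-j}$. Thus $2^j<n$, and levels never exceed $L=\lceil\log_2n\rceil$.

In one call of FIX, at most three pushes end by rule (i) or (ii). Every other push destroys a heavy pair, and only rises create heavy pairs. Since levels are bounded, every call terminates.

Only insertions and falls create light edges, and we call FIX on each edge so created. Therefore:

- **(D)** *Whenever UPDATE tests its loop condition, no edge is light.*

Suppose UPDATE has finished. Take any edge $uv$, with $\ell(v)\ge\ell(u)$. If $\ell(v)>0$, then $v\in C$ by the loop condition. If $\ell(v)=0$, then $w(uv)\ge1$ by (D), and again $v\in C$. So $C$ is a vertex cover.

By (A), $w$ is a fractional matching. Moreover
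$$|C|\le\frac1{1-\delta}\sum_vW(v)=\frac2{1-\delta}\sum_ew(e)\le(2+\varepsilon)\sum_ew(e).$$
The value of any fractional matching is at most the size of any vertex cover, so both approximation guarantees follow.

### 3.2 The potential

Define
$$\Phi=\sum_v2^{\ell(v)}\bigl(1-W(v)\bigr).$$
By (A), $\Phi\ge0$.

**Lemma 3.** *Removing an edge, or adding an edge and fixing it, increases $\Phi$ by at most 4. A fall from level $k$, together with its calls to FIX, decreases $\Phi$ by at least $\delta\,2^{k-1}$.*

*Proof.* A rise does not change $\Phi$, because the rising vertex is full.

Consider a push of amount $g$ on $e$. We split the change in $\Phi$ between the two endpoints $u$ of $e$.

- If $u$ is not full, its load grows by $g$. This contributes $-2^{\ell(u)}g$.
- If $u$ is full, its load is unchanged, and the other end $x$ of its chosen edge loses $g$. By (A), $2^{-\ell(u)}<w(ux)\le2\cdot2^{-\ell(x)}$, so $\ell(x)\le\ell(u)$. This contributes at most $+2^{\ell(u)}g$.

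*Deletion.* The term of each endpoint $u$ of the removed edge $e$ grows by $2^{\ell(u)}w(e)$, which is at most 2 by (A).

*Insertion.* Let $k$ be the level of $e$ when FIX($e$) ends. Levels do not decrease during the call, so a push of amount $g$ adds at most $2\cdot2^kg$ to $\Phi$. The amounts sum to the final weight of $e$, which is at most $2\cdot2^{-k}$ by (A). The total increase is at most 4.

*Fall.* Let $v$ fall from $k$ to $k-1$. This lowers $\Phi$ by $2^{k-1}(1-W(v))>\delta\,2^{k-1}$. It remains to show that no push in the ensuing calls increases $\Phi$.

Consider such a push, on $e=uv$. By (D), it was the fall that made $e$ light. So just before the fall, $e$ had level $k$ and weight at least $2^{-k}$. By (C) it has been light ever since the fall, so its weight has not been decreased. Hence $2^{-k}\le w(e)<2^{-\ell(e)}$, and both endpoints currently have level at most $k-1$. In particular, $v$ has not risen since the fall.

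Just before the fall, (A) bounded all weights at $v$ by $2^{-(k-1)}$. So just after it no edge was heavy at $v$, and by (B) this is still true. Therefore $v$ is not full, as otherwise this step would be a rise. The push thus changes $\Phi$ by at most $(2^{\ell(u)}-2^{k-1})g\le0$. ∎

Since $\Phi\ge0$ and each fall with its calls lowers $\Phi$ by at least $\delta$, every update terminates.

### 3.3 Counting steps

Given $t$ updates, append at most $t$ deletions that empty the graph. This can only increase the total time. At the end all loads are 0, so all levels are 0 and the algorithm is back in its initial state. Consequently:

- $\Phi$ ends at its initial value.
- For every $k$, each vertex rises to level $k$ exactly as often as it falls from level $k$.

Let $S$ be the sum of $2^k$ over all falls, where $k$ is the level from which the vertex falls. Lemma 3 gives $\delta S/2\le4\cdot2t$, that is,
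$$S\le16t/\delta.$$

We can now count all steps.

1. The number of rises equals the number of falls, which is at most $S$.
2. A fall from level $k$ makes at most $2^k$ edges light, since they share a vertex and each has weight at least $2^{-k}$. So there are at most $t+S$ calls to FIX, and at most $3(t+S)$ pushes end by rule (i) or (ii).
3. A rise to level $k$ creates at most $2^k$ heavy pairs, since their edges share a vertex and each has weight above $2^{-k}$. Matching rises with falls and using (B), at most $S$ heavy pairs are ever created. So at most $S$ pushes end by rule (iii).

Hence there are $O(t+S)$ calls, falls, rises and pushes in all.

### 3.4 Implementation

By induction, all weights and loads are multiples of $2^{-L}$. After scaling by $2^L$ they are integers of $O(\log n)$ bits. A comparison with $1-\delta$ becomes a comparison with the fixed integer $\lceil(1-\delta)2^L\rceil$.

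Each vertex $u$ stores its level, its load, and the doubly linked lists
$$B(u,j)=\{f\ni u:\ 2^{-j}<w(f)\le2\cdot2^{-j}\},\qquad0\le j\le L+1.$$
Each edge stores its weight and pointers to its two list entries. The lists depend only on weights, so a change of level moves no edge.

A chosen edge is refiled after each push. The edge $e$ is kept out of the lists during FIX($e$) and is filed on exit. Thus an edge $f$ is filed only when it is not light. By (A), its index is then $\ell(f)$ or $\ell(f)+1$, so filing takes constant time.

By (A), the edges heavy at $u$ are exactly those in $B(u,\ell(u))$. So each rise or push takes constant time.

After $v$ falls from level $k$, its light edges have weights in $[2^{-k},2\cdot2^{-k})$. They therefore lie in $B(v,k)\cup B(v,k+1)$. These lists hold at most $2^{k+1}$ edges, because $W(v)\le1$. Listing light edges thus takes $O(S)$ time overall.

The set $C$ and the set of vertices eligible to fall are also kept as doubly linked lists. They are updated in constant time whenever a load or level changes.

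If a deletion names its edge by endpoints rather than by a pointer, we find the edge in an $n\times n$ table. No table or array needs to be cleared in advance: standard lazy initialization gives constant time per access [AHU74, Exercise 2.12].

The total time is $O(t+S)=O(t/\varepsilon)$. This proves Theorem 1. ∎

## 4. Vertex costs

This section is not needed for Theorem 1.

**Theorem 4.** *Suppose each vertex has a fixed integer cost $c(v)\in[1,M]$, and words have $O(\log(nM))$ bits. A $(2+\varepsilon)$-approximate minimum-cost vertex cover can be maintained deterministically in $O(1/\varepsilon)$ amortized update time.*

*Proof.* When reading the costs, give each vertex the base level $b(v)=-\lceil\log_2c(v)\rceil$, so that
$$c(v)\le2^{-b(v)}<2c(v).$$
(Base levels are also used in [BSZ25].) Start $v$ at level $b(v)$, and call it full when $W(v)=c(v)$. Let it fall when $\ell(v)>b(v)$ and $W(v)<(1-\delta)c(v)$. Output $C=\{v:W(v)\ge(1-\delta)c(v)\}$.

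Lemma 2 and (D) hold with the same proofs, with $W(u)\le c(u)$ in (A). A rise of $u$ from level $j$ implies $1\le c(u)<n2^{-j}$, so levels are still at most $L$. List indices now start at $-\lceil\log_2M\rceil$.

After an update, consider an edge $uv$ with $\ell(v)\ge\ell(u)$. Either $\ell(v)>b(v)$, or (D) gives $w(uv)\ge2^{-b(v)}\ge c(v)$. In both cases $v\in C$. Also $(1-\delta)c(C)\le2\sum_ew(e)$. Since $W\le c$, every vertex cover costs at least $\sum_ew(e)$. This gives the approximation ratio.

For the running time, use
$$\Phi=\sum_v2^{\ell(v)}\bigl(c(v)-W(v)\bigr).$$
The proof of Lemma 3 is unchanged, except that a fall of $v$ from level $k$ now lowers $\Phi$ by at least $\delta\,c(v)2^{k-1}$. Let $S$ be the sum of $c(v)2^k$ over all falls. Then again $S\le16t/\delta$.

In Sections 3.3 and 3.4, each bound on a number of edges at $v$ is multiplied by $c(v)$, which matches the new definition of $S$. The number of falls is still at most $S$, because $c(v)2^k>1$ whenever $k>b(v)$. The total time is $O(t+S)=O(t/\varepsilon)$. ∎
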